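\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Odd rearrangement by completing a square]
{Odd rearrangement and antisymmetry of solutions by completing a square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabr\'e, Lucia, Sanch\'on, and Villegas proved that, for a log-convex weight, the
continuous odd rearrangement of an increasing function lowers its energy, and that the
energy is convex along the rearrangement. We derive this theorem, with its equality case,
from the expansion of a single square. The proof differentiates neither the weight nor
the inverse function, needs no approximation, and applies in $H^1$. The same square
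gives the oddness of increasing critical points. We also give a short proof of their
uniqueness theorem for monotone weights, and an example showing how the word
``increasing'' must be understood in the equality case.
\\

\noindent
{\sc Mathematics Subject Classification 2020:} 35J61, 35B06, 34B15, 26D10
\\
{\sc Key words:} Weights, continuous odd rearrangement, antisymmetry, uniqueness.
\end{abstract}

\maketitle

\section{Introduction}

When an elliptic problem is invariant under an odd reflection, one would like to know
whether its solutions are invariant too. Berestycki and Nirenberg~\cite{BN} obtained
results of this kind by the sliding method. In dimension one, their hypothesis is the
log-convexity of the weight in the equation. Motivated by the saddle-shaped solutions of
the Allen-Cahn equation, Cabr\'e, Lucia, Sanch\'on, and Villegas~\cite{CLSV} found a
variational approach under the same hypothesis, based on a new rearrangement. The purpose
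of this note is to give a simpler proof of their main result, \cite[Theorem~1.3]{CLSV},
and of the two antisymmetry theorems that accompany it.

\subsection{Setting and results}
Let $L,m>0$ and $I:=(-L,L)$. Throughout, $a,b\in C^0(\overline I)$ are positive and even,
and $G\in C^0(\mathbb R)$ is even. We consider
$$
\mathcal D(v):=\int_I a\,(v')^2\,dx,\qquad
\mathcal E(v):=\frac12\,\mathcal D(v)+\int_I G(v)\,b\,dx
$$
on $H^1_m:=\{v\in H^1(I): v(\pm L)=\pm m\}$. The Euler-Lagrange problem is
\begin{equation}\label{EL}
(au')'=b\,G'(u)\quad\text{in }I,\qquad u(\pm L)=\pm m .
\end{equation}
The flipped function $v_\star(x):=-v(-x)$ has the same kinetic and potential energies as
$v$, and $v$ is odd exactly when $v=v_\star$.

Let $X$ be the set of strictly increasing functions in $H^1_m$. Put
$$
B(x):=\int_0^x b,\qquad r_v:=B\circ v^{-1}\quad\text{for }v\in X.
$$
Given $v^0,v^1\in X$ and $t\in[0,1]$, we define an increasing homeomorphism
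$v^t:\overline I\to[-m,m]$ by
\begin{equation}\label{interp}
B\circ(v^t)^{-1}=r^t:=(1-t)\,r_{v^0}+t\,r_{v^1}.
\end{equation}
The \emph{continuous odd rearrangement} of $v\in X$, introduced in \cite{CLSV}, is the
family $\{v^t\}$ obtained from $v^0=v_\star$ and $v^1=v$. The hypothesis on the weights
will be that
\begin{equation}\label{W}
w:=\sqrt{ab}\circ B^{-1}\quad\text{is convex.}
\end{equation}
This holds if $a\equiv b$ is log-convex, since then the right derivative of $w$ is the
nondecreasing function $(\log a)'_+\circ B^{-1}$. For $C^1$ weights, \eqref{W} says that
$(\sqrt{ab}\,)'/b$ is nondecreasing, which is the general condition of
\cite[Remark~1.5]{CLSV}.

The main theorem is the following. It was proved in \cite{CLSV} for $v\in C^1(\overline I)$.

\begin{Theorem}\label{thm:main}
Let $v\in X$ and let $\{v^t\}$ be its continuous odd rearrangement. Then $v^t\in X$, and
\begin{enumerate}
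\item[(a)] $\int_I G(v^t)\,b\,dx=\int_I G(v)\,b\,dx$ for all $t\in[0,1]$.
\end{enumerate}
If \eqref{W} holds, then moreover:
\begin{enumerate}
\item[(b.1)] $\mathcal D(v^t)\le\mathcal D(v)$ for all $t\in[0,1]$.
\item[(b.2)] Suppose that $v'>0$ a.e. Then $\mathcal D(v^t)=\mathcal D(v)$ for some
$t\in(0,1)$ if and only if $v^t=v$ for all $t\in[0,1]$, and in that case $v$ is odd.
\item[(b.3)] The function $t\mapsto\mathcal E(v^t)$ is convex in $[0,1]$.
\end{enumerate}
\end{Theorem}

The proof in \cite{CLSV} changes variables and expresses $\mathcal D(v^t)$ through the
derivative of $(v^t)^{-1}$. A pointwise inequality and its equality case give (b.1) and
(b.2). For (b.3), the weight is regularized and the energy is differentiated twice in
$t$. We use instead one identity, valid for every $v\in X$ and every Borel function
$\varphi\geq0$ on $[-m,m]$ with $\varphi(v)\in L^2(I)$:
\begin{equation}\label{square}
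\mathcal D(v)=R_\varphi(v)+2\int_{-m}^m\varphi\;w(r_v)\,d\lambda-\int_I\varphi(v)^2\,b\,dx ,
\end{equation}
where
$$
R_\varphi(v):=\int_I\big(\sqrt a\,v'-\sqrt b\,\varphi(v)\big)^2dx .
$$
Along \eqref{interp}, the second term on the right of \eqref{square} is convex in $t$
and the third is affine. The first is nonnegative, and $\varphi$ can be chosen to make it
vanish at any given $t$. This yields all of part (b) at once. It also covers $H^1$
functions, for which \cite[Section~2.2]{CLSV} reports (b.1) only at $t=1/2$, as a result
of Valenti.

Identity \eqref{square} also proves \cite[Theorem~1.4]{CLSV}, with no need to
differentiate the energy along the rearrangement. Here $G'$ stands for any locally bounded
Borel representative of the derivative of $G$.

\begin{Theorem}\label{thm:odd}
Assume \eqref{W} and that $G$ is locally Lipschitz. Let $u\in H^1_m$ be a weak solution of
\eqref{EL} with $u'>0$ a.e. Then $u$ minimizes $\mathcal E$ in $X$, and $u$ is odd.
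\end{Theorem}

\begin{Remark}\label{rem:incr}
The statements in \cite{CLSV} corresponding to (b.2) and Theorem~\ref{thm:odd} ask only
that the function be ``increasing''. Their proofs take this to include the positivity of
the derivative, at least a.e.: the first recovers the inverse function from its
derivative, and the second uses $u'>0$ explicitly. This reading is the necessary one. For
$C^1$ functions that are merely strictly increasing, \emph{both statements are false}
(Example~\ref{ex}). Parts (a), (b.1), and (b.3) need no such condition.
\end{Remark}

Finally, we give a short proof of the uniqueness theorem for monotone weights,
\cite[Theorem~1.2 and Proposition~4.1]{CLSV}. It is independent of the previous results.

\begin{Theorem}\label{thm:uniq}
Let $a,b\in C^1(\overline I)$ and $G\in C^{1,1}_{\rm loc}(\mathbb R)$. Assume that
$(ab)'\ge0$ in $(0,L)$, $G\ge G(m)$ in $\mathbb R$, and $G'\le0$ in $(0,m)$. Then
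\eqref{EL} has exactly one solution, and it is odd and increasing.
\end{Theorem}

Several of the ideas that we use have earlier sources. Completing a square against a
function of $v$ is the device of Bogomol'nyi~\cite{Bo} and Modica~\cite{Mo}. In our setting
it is the dual form of the convexity of $(A,P)\mapsto A^2/P$, which appears in one of the
two arguments for (b.1) in \cite[Lemma~2.5]{CLSV}. The interpolation of inverse functions
was used by Alberti and Bellettini~\cite{AB} and is a case of McCann's displacement
interpolation~\cite{Mc}. Carlen, Carvalho, Esposito, Lebowitz, and Marra~\cite{CCELM} note
that the potential energy is affine along it, and use it to show that monotone critical
points of a nonlocal energy are minimizers. The proof of Theorem~\ref{thm:odd} is a
calibration argument, in the spirit of Alberti, Ambrosio, and Cabr\'e~\cite{AAC}. The role
of the set $\{v'=0\}$ in equality cases is known, for Schwarz symmetrization, from Brothers
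and Ziemer~\cite{BZ}. Comparing solutions through their inverses, as we do for
Theorem~\ref{thm:uniq}, is a classical technique; see Peletier and Serrin~\cite{PS}.

\subsection{Plan of the paper}
Theorems~\ref{thm:main} and~\ref{thm:odd} are proved in Section~\ref{sec:2}, and
Theorem~\ref{thm:uniq} in Section~\ref{sec:3}. Section~\ref{sec:4} contains the example
announced in Remark~\ref{rem:incr}.

\section{The rearrangement and the antisymmetry of critical points}\label{sec:2}

We will use the substitution rule
$\int_\alpha^\beta g(h)h'\,dx=\int_{h(\alpha)}^{h(\beta)}g\,d\lambda$, valid for $h$
nondecreasing and absolutely continuous and for $g$ Borel and either nonnegative or
integrable.

To check \eqref{square}, expand the square in $R_\varphi(v)$. Since
$\sqrt{ab}=w(B)=w(r_v(v))$, the integral in the cross term is
$$
\int_I\sqrt{ab}\,\varphi(v)\,v'\,dx=\int_{-m}^m\varphi\;w(r_v)\,d\lambda .
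$$
For $u\in X$, we fix a Borel representative of $u'$ with values in $[0,\infty)$ and set
$$
\varphi_u:=\big(\sqrt{a/b}\;u'\big)\circ u^{-1},\qquad\text{so that }R_{\varphi_u}(u)=0 .
$$

\subsection{Proof of the main theorem}

\begin{Lemma}\label{lem}
Let $v^0,v^1\in X$, $0<t<1$, and let $v^t$ be given by \eqref{interp}. Then $v^t\in X$ and,
for every Borel function $g$ that is nonnegative or bounded,
\begin{equation}\label{affine}
\int_I g(v^t)\,b\,dx=(1-t)\int_I g(v^0)\,b\,dx+t\int_I g(v^1)\,b\,dx .
\end{equation}
If \eqref{W} holds, then with $\varphi:=\varphi_{v^t}$ we have
\begin{equation}\label{deficit}
(1-t)\mathcal D(v^0)+t\,\mathcal D(v^1)-\mathcal D(v^t)\ \ge\
(1-t)R_\varphi(v^0)+t\,R_\varphi(v^1).
\end{equation}
\end{Lemma}

\begin{proof}
Let $T:=(v^1)^{-1}\circ v^t$. By \eqref{interp}, $B=(1-t)\,r^0\circ v^t+t\,B\circ T$. Both
summands are increasing and $B$ is bi-Lipschitz, so $T$ is Lipschitz. By substitution,
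$v^t=v^1\circ T$ is absolutely continuous and
$\int_I((v^t)')^2\le\|T'\|_\infty\int_I((v^1)')^2$. Thus $v^t\in X$.

The image of the measure $b\,dx$ under $v^t$ has distribution function $r^t-B(-L)$, which
is affine in $t$. This is \eqref{affine}.

Taking $g=\varphi^2$ in \eqref{affine} shows that $\varphi(v^0),\varphi(v^1)\in L^2(I)$.
Write \eqref{square} for $v^0$, $v^1$, $v^t$, and add with coefficients $1-t$, $t$, $-1$.
The last terms cancel by \eqref{affine}, and $R_\varphi(v^t)=0$. Hence the left side of
\eqref{deficit} exceeds the right side by
$$
2\int_{-m}^m\varphi\,\big\{(1-t)\,w(r^0)+t\,w(r^1)-w(r^t)\big\}\,d\lambda\ \ge 0 .
\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Take $v^0=v_\star$ and $v^1=v$, which have the same potential and kinetic energies. Then
\eqref{affine} gives (a) and \eqref{deficit} gives (b.1). The interpolation \eqref{interp}
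between $v^{s_0}$ and $v^{s_1}$ is $v^{(1-t)s_0+ts_1}$, so \eqref{deficit} applied to this
pair gives, together with (a), part (b.3).

If $\mathcal D(v^t)=\mathcal D(v)$ for some $t\in(0,1)$, then
$R_\varphi(v)=R_\varphi(v_\star)=0$ by \eqref{deficit}. That is, $v$ and $v_\star$ both
solve $y'=\sqrt{b/a}\,\varphi(y)$ a.e. Since their derivatives are positive a.e., we may
divide by $\varphi(y)$ and integrate:
\begin{equation}\label{separate}
\int_{-L}^{v^{-1}(\lambda)}\sqrt{b/a}\;dx=\int_{-m}^{\lambda}\frac{ds}{\varphi(s)}
=\int_{-L}^{v_\star^{-1}(\lambda)}\sqrt{b/a}\;dx\qquad\text{for }|\lambda|\le m .
\end{equation}
Therefore $v=v_\star$, and $v^t=v$ for all $t$. The converse in (b.2) is trivial.
\end{proof}

\subsection{Increasing critical points}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:odd}}]
Let $\varphi:=\varphi_u$ and $K:=G-\varphi^2/2$. The function $au'$ is Lipschitz by
\eqref{EL}, and $w$ is absolutely continuous, being convex and continuous on a compact
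interval. Thus $\varphi(u)=au'/w(B)$ is absolutely continuous, and \eqref{EL} gives
$(K\circ u)'=\varphi(u)\,w'(B)\,u'$ a.e. By substitution, $K$ is absolutely continuous in
$[-m,m]$ and $K'=\varphi\,w'(r_u)$. For $v\in X$, integration by parts now yields
$$
\int_I K(v)\,b\,dx=c-\int_{-m}^m\varphi\,w'(r_u)\,r_v\,d\lambda ,
$$
with $c$ independent of $v$. We insert this in \eqref{square} and subtract the same
formula for $v=u$, obtaining
\begin{equation}\label{calib}
\mathcal E(v)-\mathcal E(u)=\frac12R_\varphi(v)
+\int_{-m}^m\varphi\,\big\{w(r_v)-w(r_u)-w'(r_u)(r_v-r_u)\big\}\,d\lambda .
\end{equation}
Both terms are nonnegative, so $u$ minimizes $\mathcal E$ in $X$. For $v=u_\star$ the left
side vanishes. Hence $R_\varphi(u_\star)=0=R_\varphi(u)$, and $u=u_\star$ as in
\eqref{separate}.
\end{proof}

\begin{Remark}
For a solution $u\in X$, the condition $u'>0$ a.e.\ is often automatic. Indeed, by
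\eqref{EL}, $G'(u)=0$ a.e.\ in $\{u'=0\}$. This set is therefore null if $G'$ has at most
countably many zeros. It is also null if $G'$ is locally Lipschitz, because then a point
where $u'=G'(u)=0$ would force $u$ to be constant.
\end{Remark}

\section{Uniqueness for monotone weights}\label{sec:3}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:uniq}}]
We may assume $G\ge G(m)=0$. A solution exists by minimization of $\mathcal E$. Let
$k:=ab$, which is a nondecreasing function of $|x|$.

We first show that every solution has $u'>0$ in $\overline I$, by the Hamiltonian argument
of \cite[Section~3]{CLSV}. The function $H:=(au')^2/2-kG(u)$ satisfies $H'=-k'G(u)$. It is
thus nondecreasing in $(-L,0)$ and nonincreasing in $(0,L)$. As $H(\pm L)\ge0$, we get
$H\ge0$. At a zero of $u'$ we would then have $G(u)=0$, hence $G'(u)=0$, and $u$ would be
constant by uniqueness for the Cauchy problem. This is impossible since $m>0$.

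Next, let $u_0,u_1$ be solutions whose inverses satisfy $\rho_0(0)+\rho_1(0)=0$. We claim
that $u_0=u_1$. Set $p_i:=(au_i')\circ\rho_i>0$ and $y_i:=\int_0^{\rho_i}dx/a$. Then
$y_i'=1/p_i$ and $(p_i^2)'=2k(\rho_i)G'$. Since $y_0=y_1$ at $\pm m$, integration by parts
gives
$$
\int_{-m}^m(p_1^2-p_0^2)\Big(\frac1{p_0}-\frac1{p_1}\Big)d\lambda
=2\int_{-m}^m G'\,\big(k(\rho_1)-k(\rho_0)\big)(y_1-y_0)\,d\lambda .
$$
For $\lambda>0$ we have $\rho_0+\rho_1>0$, so the larger of $\rho_0,\rho_1$ has the larger
modulus. Hence $(k(\rho_1)-k(\rho_0))(y_1-y_0)\ge0$, while $G'\le0$. For $\lambda<0$ both
signs are reversed. The right side is therefore nonpositive, whereas the integrand on the
left is positive wherever $p_0\ne p_1$. Thus $p_0=p_1$ and $y_0=y_1$, proving the claim.

The claim applies to the pair $u,u_\star$, so every solution is odd. It then applies to
any two solutions.
\end{proof}

\section{A non-odd minimizer with a large critical set}\label{sec:4}

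\begin{Example}\label{ex}
Take $a\equiv b\equiv1$ and $m=1$. Let $C\subset[-1,1]$ be the symmetric Cantor set
obtained by keeping, at each step, the two outer subintervals of relative length $1/32$.
Set
$$
\varphi:=\operatorname{dist}(\cdot,C)^{3/4},\qquad G:=\varphi^2/2 .
$$
Then $G$ is even, locally Lipschitz, and differentiable outside a countable set. Moreover
$1/\varphi\in L^1(-1,1)$, because $\sum_n2^n32^{-n/4}<\infty$. Let $\kappa$ be a continuous
nondecreasing function, constant on each gap of $C$, with $\kappa(-1)=-1$ and
$\kappa(0)=\kappa(1)=1$. Define
$$
\rho(\lambda):=\int_0^\lambda\frac{ds}{\varphi(s)}+\kappa(\lambda),\qquad
L:=\rho(1)=-\rho(-1),\qquad u:=\rho^{-1}.
$$
We have $\rho'=1/\varphi$ outside $C$ and $\rho'=+\infty$ on $C$. Hence $u'=\varphi(u)$
everywhere, and $u$ is a strictly increasing $C^1$ function. It is not odd, since
$\rho(0)=1$.

The rearrangement $u^t$ is obtained by replacing $\kappa(\lambda)$ with
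$t\kappa(\lambda)-(1-t)\kappa(-\lambda)$, so it solves the same first order equation.
Therefore $\mathcal D(u^t)=\int_{-1}^1\varphi$ for all $t$, and the conclusion of (b.2)
fails. In addition, every $v\in H^1_m$ satisfies
$$
\mathcal E(v)\ge\int_I\varphi(v)\,v'\,dx=\int_{-1}^1\varphi\,d\lambda=\mathcal E(u).
$$
Thus $u$ is an absolute minimizer. Since $G$ is differentiable at $u(x)$ for a.e.\ $x$,
dominated convergence shows that $u$ is a weak solution of \eqref{EL}. Hence the oddness
in Theorem~\ref{thm:odd} also fails without the condition $u'>0$ a.e.
\end{Example}

\end{document}
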